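\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vt}{\widetilde{\mathcal{V}}}
\newcommand{\Vr}{\widetilde{\mathcal{V}}_{\mathrm{rev}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lra}{\longrightarrow}

\title{The Exact Stability Chamber of the\\
Minimal Heterotic Standard Model Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
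\maketitle

\begin{abstract}
The $SU(4)$ bundle of the minimal heterotic standard model is known to be
slope-stable in a small subcone of the K\"ahler cone. We determine its full
stability chamber. For every non-trivial extension class, the bundle is stable
with respect to $\omega=x_1\tau_1+x_2\tau_2+y\phi$ if and only if $x_1<x_2$.
The general reversed extension is stable if and only if $x_1>x_2$. We also
prove that no slope-semistable hidden sector bundle cancels the anomaly, for
any K\"ahler class and any effective five-brane class.
\end{abstract}

\tableofcontents

\section{Introduction}

Calabi-Yau compactifications of the $E_8\times E_8$ heterotic string can
reproduce the charged matter of the MSSM with no exotic
fields~\cite{BD,BHOP}. The minimal heterotic standard model~\cite{BHOP}, also
known as the $B-L$ MSSM, does so with an $SU(4)$ bundle on a
$\Z_3\times\Z_3$ quotient of a Schoen threefold. The bundle $\Vt$ is an
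extension of one rank $2$ bundle by another. It carries an irreducible
hermitian Yang-Mills connection exactly when it is
slope-stable~\cite{Don,UY}, and this depends on the K\"ahler class
$\omega=x_1\tau_1+x_2\tau_2+y\phi$, where $x_1,x_2,y>0$.

Using a method of G\'omez, Lukic and Sols~\cite{GLS}, Braun, He and
Ovrut~\cite{BHO} found nine inequalities which together imply stability. They
observed that $x_1<x_2$ is necessary, and expected that their other bounds
could be relaxed. The best result known to us is the list of seven
inequalities in~\cite[eq.~(34)]{BHO13}. With $S=x_1+x_2+6y$, it amounts to
\begin{equation}\label{eq:old}
  0<(x_2-x_1)S<3x_1x_2<(5x_1-2x_2)S .
\end{equation}
This forces $x_2<2x_1$, and it bounds $y$ from above for given $x_1,x_2$.
Later studies of the model impose eq.~\eqref{eq:old} as a constraint on the
vacuum~\cite{ADO1,ADO2}.

We show that only the first of these inequalities is needed. For every
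non-zero invariant extension class,
\begin{equation}
  \Vt \text{ is stable}\quad\Longleftrightarrow\quad x_1<x_2
\end{equation}
(Theorem~\ref{thm:main}). The general extension in the opposite order is
stable on the whole of the other half, $x_1>x_2$ (Theorem~\ref{thm:rev}). The
main new ingredient is a monad presentation of $\Vt$, which shows that $\Vt$
is semistable on the general fiber of one of the two elliptic fibrations. We
combine this with semistability on the wall $x_1=x_2$. Fiberwise
semistability~\cite{FMW} and the linearity of the slope in
$\omega^2$~\cite{GKP} are standard tools, and stability walls are discussed
in~\cite{Sharpe,AGLO}. The monad also corrects the dimension of the space of
extensions given in~\cite{BHO}.

The other question left open in~\cite{BHO} is whether a stable hidden sector
bundle can cancel the anomaly. The usual Bogomolov bound allows this in an
open subcone, and such bundles have been expected to exist~\cite{BHOP,ADO2}.
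The hidden sectors constructed in~\cite{BHO13,ADO1} use line bundles whose
non-zero slope is balanced by a one-loop term. Many $SU(3)$ candidates passing
necessary tests for stability were found in~\cite{ADO2}. We answer the
question in the negative, for every structure group and throughout the
K\"ahler cone, even when five-branes are allowed (Theorem~\ref{thm:hidden}).

\section{The Calabi-Yau Manifold}

\subsection{Two Cubic Pencils}\label{sec:pencils}

We first recall the geometry, following~\cite{BOPR,BHO}, \cite[\S3]{GLS}
and~\cite[\S6.1]{BBDO}. The covering threefold is a smooth fiber product
\begin{equation}
  \Xt=B_1\times_{\IP^1}B_2,\qquad
  \pi_i:\Xt\to B_i,\qquad \beta_i:B_i\to\IP^1,\qquad \pi=\beta_i\circ\pi_i .
\end{equation}
Each $B_i\subset\IP^2\times\IP^1$ is a smooth surface of bidegree $(3,1)$,
that is, the blow-up of $\IP^2$ at the nine base points of a cubic pencil. Let
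$t$ be the pull-back of the class of a line and $f$ the fiber class. The nine
exceptional curves are sections of $\beta_i$, and their sum $E_i$ has class
$3t-f$.

The group $G=\langle g_1,g_2\rangle\simeq\Z_3\times\Z_3$ acts freely on $\Xt$,
with quotient $X$. On each $\IP^2$ it acts by the clock and shift matrices,
which generate the Heisenberg group of order $27$. The element $g_2$
translates along the fibers of $\beta_i$, while $g_1$ acts on $\IP^1$ with
order $3$. Each surface has three irreducible nodal fibers, permuted
cyclically by $g_1$. Call their nodes $p_j\in B_1$ and $q_j\in B_2$,
$j=1,2,3$. The nodes are fixed by $g_2$. They do not lie on $E_i$, since a
section cannot pass through a node. Hence they are the three coordinate points
in coordinates $[z_1:z_2:z_3]$ on $\IP^2$ that diagonalize $g_2$.

The Koszul sequence of $B_i\subset\IP^2\times\IP^1$ gives
\begin{equation}\label{eq:push}
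  \beta_{i*}\cO(t)=\cO^{3},\qquad
  \beta_{i*}\cO(2t)=\cO^{6},\qquad
  R^1\beta_{i*}\cO(-t)=\cO(-1)^{3},
\end{equation}
and the other direct images of these three line bundles vanish. An exponent on
$\cO(\cdot)$ always denotes a direct sum. For vector bundles $\mathcal A_i$ on
$B_i$, flat base change gives the K\"unneth formula
\begin{equation}\label{eq:kunneth}
  R\pi_*\big(\pi_1^*\mathcal A_1\otimes\pi_2^*\mathcal A_2\big)
  =R\beta_{1*}\mathcal A_1\otimes^{L}R\beta_{2*}\mathcal A_2 .
\end{equation}

\subsection{Topology and Slopes}

The invariant divisor classes are spanned by $\tau_i=\pi_i^*t$ and
$\phi=\pi_i^*f$. We abbreviate $a_1\tau_1+a_2\tau_2+b\phi$ by $(a_1,a_2,b)$.
An integral class comes from an equivariant line bundle exactly
when~\cite{BHO}
\begin{equation}\label{eq:mod3}
  a_1+a_2\equiv0 \pmod 3 .
\end{equation}
In particular, eq.~\eqref{eq:mod3} holds for every $G$-invariant divisor. We
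compute all intersection numbers on $\Xt$. The non-zero ones are
$\tau_1^2\tau_2=\tau_1\tau_2^2=3$ and $\tau_1\tau_2\phi=9$. A fiber of $\pi_i$
has class $\tau_i^2$.

The K\"ahler cone of $X$ consists of the classes $\omega=(x_1,x_2,y)$ with
$x_1,x_2,y>0$~\cite{GLS}. Put $S=x_1+x_2+6y$ and $u_i=S/x_i$. This identifies
the rays of the K\"ahler cone with the points of the convex set
\begin{equation}\label{eq:U}
  \mathcal U=\Big\{(u_1,u_2)\;\Big|\;u_1,u_2>0,\ \
  \frac1{u_1}+\frac1{u_2}<1\Big\}.
\end{equation}
Note that $u_i>1$, and that $x_1<x_2$ is equivalent to $u_1>u_2$. For
$\xi=(a_1,a_2,b)$, the intersection numbers give
\begin{equation}\label{eq:deg}
  \xi\cdot\omega^2=3x_1x_2\,\deg_u\xi,\qquad
  \deg_u\xi=u_1a_1+u_2a_2+(a_1+a_2+6b).
\end{equation}
So slopes can be compared using $\deg_u$, which is an affine function of $u$.

Finally, define
\begin{equation}
  \delta(\xi)=a_1+a_2+3b,\qquad
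  \Gamma=\big\{\xi\ne0\;\big|\;a_1\ge0,\ a_2\ge0,\ \delta(\xi)\ge0\big\}.
\end{equation}
Since $\deg_u\xi=(u_1-1)a_1+(u_2-1)a_2+2\delta(\xi)$, we have
\begin{equation}\label{eq:pos}
  \deg_u\xi>0\quad\text{for all }\xi\in\Gamma\text{ and all }u_1,u_2>1 ,
\end{equation}
whether or not $u$ lies in $\mathcal U$. The class of any non-zero invariant
effective divisor lies in $\Gamma$, by Lemma~\ref{lem:eff} of
Appendix~\ref{sec:app}.

\section{Visible Bundle}

\subsection{Definition of the Bundle}

Let $I_3$ be the ideal sheaf of $\{p_1,p_2,p_3\}$. Let $I_6$ be the ideal
sheaf of the $G$-invariant length $6$ scheme $Z\subset B_2$ consisting of the
points $q_j$, each thickened along the $\chi_2^2$-eigendirection of $g_2$.
Here $\chi_1,\chi_2$ are the characters dual to $g_1,g_2$. The construction
of~\cite{BHOP,BHO} starts from equivariant rank $2$ vector bundles
\begin{gather}
  0\lra\chi_1\cO_{B_1}(-f)\lra\W_1\lra\chi_1^2\cO_{B_1}(f)\otimes I_3\lra0,
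  \label{eq:W1}\\
  0\lra\chi_2^2\cO_{B_2}(-f)\lra\W_2\lra\chi_2\cO_{B_2}(f)\otimes I_6\lra0 .
  \label{eq:W2}
\end{gather}
Both have trivial determinant, so $\W_i^\vee\simeq\W_i$. One sets
\begin{equation}
  \V_1=\cO(-\tau_1+\tau_2)\otimes\pi_1^*\W_1,\qquad
  \V_2=\cO(\tau_1-\tau_2)\otimes\pi_2^*\W_2 .
\end{equation}
The visible bundle and its reverse are the equivariant extensions
\begin{gather}
  0\lra\V_1\lra\Vt\lra\V_2\lra0,\label{eq:V}\\
  0\lra\V_2\lra\Vr\lra\V_1\lra0.\label{eq:Vrev}
\end{gather}
With suitable Wilson lines, both give the MSSM matter spectrum~\cite{BHO}.

We need two facts about the $\W_i$, both proved in Section~\ref{sec:serre}.
The first is an equivariant exact sequence
\begin{equation}\label{eq:res}
  0\lra\V_1\lra\cR\stackrel{\kappa}{\lra}\M\lra0,\qquad
  \cR\simeq\cO(\tau_2)^{3},\quad \M\simeq\cO(2\tau_1+\tau_2),
\end{equation}
where the two isomorphisms disregard the group action. The second is
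\begin{equation}\label{eq:W2push}
  \beta_{2*}\W_2(2t)=\cO(-1)^{6}\oplus\cO^{6},\qquad R^1\beta_{2*}\W_2(2t)=0 .
\end{equation}

\subsection{Extensions as Monads}\label{sec:monad}

Apply $\Hom(\V_2,-)$ to eq.~\eqref{eq:res}. The bundle $\V_2^\vee\otimes\cR$
is a sum of copies of $\pi_1^*\cO(-t)\otimes\pi_2^*\W_2(2t)$. By
eqns.~\eqref{eq:push}, \eqref{eq:kunneth} and~\eqref{eq:W2push}, its direct
image under $\pi$ vanishes, and its first higher direct image is a sum of
negative line bundles. Hence its $H^0$ and $H^1$ vanish, and the coboundary is
a $G$-isomorphism
\begin{equation}\label{eq:ext}
  \Hom(\V_2,\M)=H^0\big(B_1,\cO(t)\big)\otimes H^0\big(B_2,\W_2(2t)\big)
  \stackrel{\sim}{\lra}\Ext^1(\V_2,\V_1).
\end{equation}
Every invariant extension is therefore the pull-back of eq.~\eqref{eq:res}
along a unique invariant map $\sigma:\V_2\to\M$. In other words,
\begin{equation}\label{eq:monad}
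  \Vt=\ker\big(\cR\oplus\V_2\xrightarrow{\ (\kappa,\,-\sigma)\ }\M\big).
\end{equation}

The space in eq.~\eqref{eq:ext} has dimension $3\cdot6=18$. Its character
vanishes away from the identity, because non-central Heisenberg matrices are
traceless on $H^0(\cO(t))$. So it is twice the regular representation, and
\begin{equation}
  \dim\Ext^1(\V_2,\V_1)^G=2 .
\end{equation}
The value given in~\cite{BHO} is $4$. We explain the difference after
eq.~\eqref{eq:W1push}.

\subsection{Restriction to Elliptic Fibers}

Let $\sigma\neq0$ be invariant, and view it as a section of
$\pi_2^*\W_2\otimes\cO(\tau_1+2\tau_2)$. We claim that it does not vanish on
any divisor. Suppose that the divisorial part $D$ of its zero scheme is
non-zero. It is an invariant divisor, say of class $(a_1,a_2,b)$, and $\sigma$
gives a non-zero map $\cO(D-\tau_1-2\tau_2)\to\pi_2^*\W_2$. By
Lemma~\ref{lem:sub} of Appendix~\ref{sec:app},
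\begin{equation}\label{eq:D}
  (1-a_1,\,2-a_2,\,-b)\in\Gamma .
\end{equation}
Thus $0\le a_1\le1$ and $0\le a_2\le2$, and Lemma~\ref{lem:eff} gives $b\ge0$.
By eq.~\eqref{eq:mod3}, two cases remain.
\begin{itemize}
\item $(a_1,a_2)=(1,2)$. Then eq.~\eqref{eq:D} says that $b<0$, a
  contradiction.
\item $(a_1,a_2)=(0,0)$. Then $b\ge1$, and
  $\pi_2^*\W_2\otimes\cO(\tau_1+2\tau_2-b\phi)$ has a non-zero section. But
  its direct image on $\IP^1$ is $\cO(-1-b)^{18}\oplus\cO(-b)^{18}$, which has
  none.
\end{itemize}
This proves the claim.

The zero locus of $\sigma$ thus has dimension at most $1$, so it misses the
general fiber $C$ of $\pi_2$. Away from the zero locus, the projection
$\Vt\to\cR$ from eq.~\eqref{eq:monad} is surjective, with kernel
\begin{equation}
  \ker\sigma\simeq\wedge^2\V_2\otimes\M^{\vee}\simeq\cO(-3\tau_2).
\end{equation}
Since $\cO(\tau_2)$ is trivial on $C$, we obtain
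\begin{equation}
  0\lra\cO_C\lra\Vt|_C\lra\cO_C^{3}\lra0 .
\end{equation}
An extension of semistable bundles of degree $0$ is semistable. We have shown
the following.

\begin{proposition}\label{prop:fiber}
For every non-zero class in $\Ext^1(\V_2,\V_1)^G$, the restriction of $\Vt$ to
the general fiber of $\pi_2$ is semistable.
\end{proposition}

\section{Slope-Stability}

\subsection{A Criterion for Stability}

As in~\cite{BHO}, stability of an equivariant bundle means stability of the
corresponding bundle on $X$. It is tested on saturated equivariant subsheaves.

Let $0\to\V_1\to\E\to\V_2\to0$ be a non-split equivariant extension which is
semistable on the general fiber $C$ of $\pi_2$. Write $\deg_0$ for
$\deg_{(u_2,u_2)}$. Then
\begin{equation}\label{eq:split}
  \deg_u(a_1,a_2,b)=(u_1-u_2)\,a_1+\deg_0(a_1,a_2,b).
\end{equation}
The function $\deg_0$ vanishes on $\tau_1-\tau_2$, and it is positive on
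$\Gamma$ by eq.~\eqref{eq:pos}. In particular $\deg_u\V_1=-2(u_1-u_2)$. So
$\E$ is not stable if $u_1=u_2$, and not semistable if $u_1<u_2$.

Now let $\F\subset\E$ be a saturated equivariant subsheaf of rank $1$, $2$ or
$3$, with $c_1(\F)=(a_1,a_2,b)$. We bound the two terms of
eq.~\eqref{eq:split} separately. The torsion-free sheaf $\E/\F$ is locally
free outside codimension $2$, hence along $C$. So $\F|_C$ is a sub-bundle of
the degree $0$ semistable bundle $\E|_C$, and
\begin{equation}\label{eq:a1}
  3a_1=c_1(\F)\cdot\tau_2^2\le0 .
\end{equation}
For the second term, let $\F_1=\F\cap\V_1$ and let $\F_2$ be the image of $\F$
in $\V_2$, as in~\cite{GLS}. Then $\deg_0\F=\deg_0\F_1+\deg_0\F_2$.
\begin{itemize}
\item If $\F_k$ has rank $1$, then the twist of $\F_k^{\vee\vee}$ by
  $\cO(\pm(\tau_1-\tau_2))$ is an equivariant line bundle with a non-zero map
  to $\pi_k^*\W_k$. Lemma~\ref{lem:sub} gives $\deg_0\F_k<0$.
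\item If $\F_k$ has rank $2$, then $c_1(\F_k)=c_1(\V_k)-[D_k]$, where $D_k$ is
  the invariant effective divisor on which the determinant of $\F_k\to\V_k$
  vanishes. So $\deg_0\F_k\le0$, with equality only if $D_k=0$.
\end{itemize}
Hence $\deg_0\F\le0$. Equality requires that one $\F_k$ vanishes and that the
other agrees with $\V_k$ outside codimension $2$. If $\F_1=0$ in this
situation, then $\F$ splits the extension outside codimension $2$. The
splitting extends to $\Xt$ by Hartogs' theorem, contrary to assumption.
Therefore
\begin{equation}\label{eq:deg0}
  \deg_0\F<0\qquad\text{or}\qquad c_1(\F)=c_1(\V_1)=(-2,2,0).
\end{equation}
Eqns.~\eqref{eq:split}, \eqref{eq:a1} and~\eqref{eq:deg0} give $\deg_u\F\le0$
for $u_1=u_2$, and $\deg_u\F<0$ for $u_1>u_2$.

Lemmas~\ref{lem:eff} and~\ref{lem:sub} are symmetric in the two indices, so
the argument also applies with the indices exchanged. This proves

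\begin{proposition}\label{prop:crit}
Let $\{i,j\}=\{1,2\}$, and let $0\to\V_i\to\E\to\V_j\to0$ be a non-split
equivariant extension that is semistable on the general fiber of $\pi_j$. Then
$\E$ is stable for $x_i<x_j$, strictly semistable for $x_i=x_j$, and not
semistable for $x_i>x_j$.
\end{proposition}

\subsection{Chambers of the K\"ahler Cone}

Propositions~\ref{prop:fiber} and~\ref{prop:crit} together give the main
result.

\begin{theorem}\label{thm:main}
Let $\Vt$ be defined by any non-zero class in $\Ext^1(\V_2,\V_1)^G$, and let
$\omega=x_1\tau_1+x_2\tau_2+y\phi$ be any K\"ahler class. Then $\Vt/G$ is
slope-stable if and only if $x_1<x_2$. It is slope-semistable if and only if
$x_1\le x_2$.
\end{theorem}

For the reversed extension, the hypothesis of Proposition~\ref{prop:crit} is
verified in Proposition~\ref{prop:rev} below. This gives

\begin{theorem}\label{thm:rev}
For every class in a non-empty Zariski-open subset of
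$\Ext^1(\V_1,\V_2)^G\simeq\C^6$, the bundle $\Vr/G$ is slope-stable if and
only if $x_1>x_2$.
\end{theorem}

By Lemma~\ref{lem:sub} and eq.~\eqref{eq:pos}, the bundles $\V_1$ and $\V_2$
are themselves stable for every K\"ahler class. On the wall $x_1=x_2$ both
have slope zero, so $\V_1\oplus\V_2$ is polystable there. Every K\"ahler class
off this one wall supports a stable $SU(4)$ bundle with the MSSM spectrum.

\section{Hidden Sector}

\subsection{The Bogomolov Bound for a Second Polarization}

For a torsion-free sheaf $\E$ of rank $r$ on $X$, let
$\Delta(\E)=2rc_2-(r-1)c_1^2$. We use two standard results about a rational
K\"ahler class $H$.
\begin{itemize}
\item If $\E$ is $H$-semistable, then $\Delta(\E)\cdot H\ge0$ (Bogomolov,
  \cite[Theorem~7.3.1]{HL}).
\item The saturated subsheaves of $\E$ whose $H$-slope is bounded below form a
  bounded family (Grothendieck, \cite[Lemma~1.7.9]{HL}). In particular, they
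  have finitely many first Chern classes.
\end{itemize}
The bound against $H$ can hold for sheaves that are semistable with respect to
a different class. The next statement is a form of Bogomolov's instability
theorem in higher dimension, see Moriwaki~\cite{Mor} and Langer~\cite{Lan}. It
is an instance of the principle formulated by Pavel, Ross and
Toma~\cite{PRT}. We include the usual wall-crossing proof for completeness.

\begin{proposition}\label{prop:bog}
Let $H$ be a rational K\"ahler class and $\omega$ a K\"ahler class such that
\begin{equation}\label{eq:HR}
  \xi\cdot\omega^2=0\ \Longrightarrow\ \xi^2\cdot H\le0
  \qquad\text{for all }\xi\in H^2(X,\mathbb R).
\end{equation}
Then $\Delta(\E)\cdot H\ge0$ for every $\omega$-semistable torsion-free sheaf
$\E$ on $X$.
\end{proposition}

\begin{proof}
Write $H=(h_1,h_2,h)$ and $\xi=(a_1,a_2,b)$. Then
\[
  \tfrac13\,\xi^2\cdot H=(h_1+h_2+6h)\,a_1a_2+(a_1+a_2+6b)(h_1a_2+h_2a_1).
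\]
By eq.~\eqref{eq:deg}, condition~\eqref{eq:HR} says that
\begin{equation}\label{eq:form}
  (h_1+h_2+6h)\,a_1a_2-(u_1a_1+u_2a_2)(h_1a_2+h_2a_1)\le0
  \quad\text{for all }a_1,a_2\in\mathbb R .
\end{equation}
The left side is affine in $u$, so this defines a convex subset
$\mathcal U_H\subset\mathcal U$. By the Hodge index theorem, $\mathcal U_H$
contains the point $u_H$ corresponding to $H$.

We prove the claim for all $u\in\mathcal U_H$ at once, by induction on the
rank. If $\E$ is $H$-semistable, as it always is in rank $1$, Bogomolov's
inequality applies. Otherwise consider the segment
$u(\lambda)=(1-\lambda)u+\lambda u_H$ in $\mathcal U_H$. For a proper non-zero
saturated subsheaf $\F$, let $m_\F(\lambda)$ be the slope of $\F$ minus the
slope of $\E$, computed with $\deg_{u(\lambda)}$. This is an affine function
with $m_\F(0)\le0$. At least one of these functions is positive at
$\lambda=1$, and by Grothendieck's lemma only finitely many are. Let
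$\lambda_0\in[0,1)$ be the smallest zero of those finitely many functions. The
remaining functions are non-positive on all of $[0,1]$.

At $u(\lambda_0)$, the sheaf $\E$ is therefore semistable and has a proper
saturated subsheaf $\F$ of the same slope. Then $\F$ and $\E/\F$ are
torsion-free and semistable there. Let $r',r''$ be their ranks and put
$\xi=c_1(\F)/r'-c_1(\E/\F)/r''$, so that $\deg_{u(\lambda_0)}\xi=0$.
Additivity of the Chern character gives
\[
  \frac{\Delta(\E)}{r}
  =\frac{\Delta(\F)}{r'}+\frac{\Delta(\E/\F)}{r''}-\frac{r'r''}{r}\,\xi^2 .
\]
Intersect with $H$. The first two terms are non-negative by induction, and
$\xi^2\cdot H\le0$ because $u(\lambda_0)\in\mathcal U_H$.
\end{proof}

\subsection{Obstruction to Anomaly Cancellation}

Given any K\"ahler class $\omega$, we choose $H=\tau_1+\tau_2+h\phi$.
Condition~\eqref{eq:form} becomes
\begin{equation}
  (2+6h-u_1-u_2)\,a_1a_2-u_1a_1^2-u_2a_2^2\le0 ,
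\end{equation}
which holds for all $a_1,a_2$ exactly when
$|2+6h-u_1-u_2|\le2\sqrt{u_1u_2}$. The solutions $h$ form an interval of
positive length, whose upper endpoint $h_\omega$ is given by
\begin{equation}\label{eq:h}
  2+6h_\omega=\big(\sqrt{u_1}+\sqrt{u_2}\big)^2 .
\end{equation}
By eq.~\eqref{eq:U} we have $1>1/u_1+1/u_2\ge2/\sqrt{u_1u_2}$. Hence
$2+6h_\omega\ge4\sqrt{u_1u_2}>8$, that is,
\begin{equation}\label{eq:h1}
  h_\omega>1\quad\text{throughout the K\"ahler cone}.
\end{equation}
Put $H_\omega=\tau_1+\tau_2+h_\omega\phi$. Applying
Proposition~\ref{prop:bog} for rational $h$ increasing to $h_\omega$, we find
that every $\omega$-semistable bundle $\Vt'$ with $c_1(\Vt')=0$ satisfies
\begin{equation}\label{eq:strong}
  c_2(\Vt')\cdot H_\omega\ge0 .
\end{equation}
The same bound holds for an arbitrary hidden $E_8$ bundle with a connection
solving $F^{0,2}=0$ and $F\wedge\omega^2=0$, where $c_2(\Vt')$ now denotes its
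instanton class. Indeed, the complexified adjoint bundle is then polystable,
with $c_1=0$ and second Chern class $60\,c_2(\Vt')$.

On the other hand, $c_2(T\Xt)=12(\tau_1^2+\tau_2^2)$ and
$c_2(\Vt)=\tau_1^2+4\tau_2^2+4\tau_1\tau_2$~\cite{BHO}. With five-brane class
$[C_5]$, the anomaly cancels only if
\begin{equation}\label{eq:anomaly}
  c_2(\Vt')+[C_5]=c_2(T\Xt)-c_2(\Vt)=11\tau_1^2+8\tau_2^2-4\tau_1\tau_2 .
\end{equation}
The right side has intersection numbers $12$, $21$ and $-36$ with $\tau_1$,
$\tau_2$ and $\phi$. Intersecting with $H_\omega$ and using
eqns.~\eqref{eq:h1} and~\eqref{eq:strong}, we arrive at

\begin{theorem}\label{thm:hidden}
Let $\omega$ be any K\"ahler class on $X$. Suppose that the hidden sector is
an $\omega$-semistable bundle of any rank with $c_1=0$, or an $E_8$ bundle
with a connection solving $F^{0,2}=0$ and $F\wedge\omega^2=0$. Then the
five-brane class determined by eq.~\eqref{eq:anomaly} satisfies
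\[
  [C_5]\cdot H_\omega\le33-36h_\omega<-3 .
\]
Since $H_\omega$ is a K\"ahler class, $[C_5]$ is neither zero nor effective.
\end{theorem}

The visible sector entered only through $c_2(\Vt)$. So the theorem applies
equally to $\Vr$ and to deformations of either bundle, and it does not require
the two sectors to have the same K\"ahler class. In particular, none of the
anomaly-free $SU(3)$ candidates of~\cite{ADO2} is slope-stable.

The theorem concerns the uncorrected hermitian Yang-Mills equations. It does
not exclude the vacua of~\cite{BHO13,ADO1}, in which a loop term cancels a
non-zero slope, nor those of~\cite{BO}, which contain anti-five-branes. It
shows that some such departure from the classical supersymmetry conditions is
unavoidable in this model.

\section{The Rank Two Bundles}\label{sec:serre}

It remains to prove eqns.~\eqref{eq:res} and~\eqref{eq:W2push}, and to
restrict $\Vr$ to a fiber.

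\subsection{Resolution of $\W_1$}

By eq.~\eqref{eq:push}, the line bundle $\cO(t-f)$ has no cohomology. So
eq.~\eqref{eq:W1} identifies $R=H^0(\W_1(t))$ with $H^0(I_3(t+f))$. A section
of $\cO(t+f)$ has the form $\sum_jm_jz_j$, with $m_j$ linear forms on $\IP^1$.
It vanishes at $p_j$ exactly when $m_j$ is a multiple of the linear form
$\ell_j$ vanishing at $\beta_1(p_j)$. Hence
\begin{equation}
  R\simeq\operatorname{span}\{\ell_1z_1,\ \ell_2z_2,\ \ell_3z_3\}.
\end{equation}
At most one $\ell_j$ vanishes at any point, so these sections have no common
zeros besides the $p_j$. At $p_j$, the two sections with index different from
$j$ are local coordinates. The three sections therefore generate $I_3(t+f)$.

Consider the evaluation map $R\otimes\cO\to\W_1(t)$. If its image had rank
$1$, it would map isomorphically onto $I_3(t+f)$. This would split
eq.~\eqref{eq:W1}, which is impossible since $\W_1$ is locally free. So the
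$2\times2$ minors, which are sections of $\cO(2t)$, do not all vanish. Their
common divisor $D$ is $G$-invariant, and both $\pi_1^*D$ and
$2\tau_1-\pi_1^*D$ are effective. By Lemma~\ref{lem:eff} and
eq.~\eqref{eq:mod3}, the class of $\pi_1^*D$ is $(0,0,b)$ with $b\ge0$ and
$-b\ge0$. Thus $D=0$.

The cokernel of the evaluation map consequently has finite length $n$. Its
kernel is reflexive of rank $1$, hence is the line bundle $\cO(-2t)$. This
gives $c_2(\W_1(t))=4-n$. But eq.~\eqref{eq:W1} gives
$c_2(\W_1(t))=(t-f)(t+f)+3=4$. So $n=0$, and we have an exact sequence of
vector bundles
\begin{equation}\label{eq:W1res}
  0\lra\cO(-3t)\lra R\otimes\cO(-t)\lra\W_1\lra0 .
\end{equation}
The Heisenberg group acts on $R$ and on $\cO(-t)$ with opposite central
characters. So $G$ acts on their tensor product, and the evaluation map is
$G$-equivariant. Dualizing eq.~\eqref{eq:W1res}, pulling back by $\pi_1$ and
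twisting by $\cO(-\tau_1+\tau_2)$ yields eq.~\eqref{eq:res}.

Twisting eq.~\eqref{eq:W1res} by $\cO(2t)$ and pushing down gives
$0\to\cO^9\to\beta_{1*}\W_1(2t)\to\cO(-1)^3\to0$. This sequence splits because
$H^1(\IP^1,\cO(1))=0$, and so
\begin{equation}\label{eq:W1push}
  \beta_{1*}\W_1(2t)=\cO^{9}\oplus\cO(-1)^{3},\qquad R^1\beta_{1*}\W_1(2t)=0.
\end{equation}
In~\cite{BHO}, the push-down of eq.~\eqref{eq:W1} twisted by $\cO(2t)$ is
taken to split, with the result $\cO(-1)^6\oplus\cO^3\oplus\cO(1)^3$.
Eq.~\eqref{eq:W1push} shows that it does not split, and this accounts for the
different number of extensions in Subsection~\ref{sec:monad}. The computation
of the charged spectrum in~\cite{BHO} does not use this push-down.

\subsection{Push-Downs of $\W_2$}\label{sec:W2}

The eigendirections of $g_2$ at $q_j$ are the two sides of the coordinate
triangle through $q_j$. As $Z$ is invariant under $g_1$, each side meets $Z$
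in a scheme of length $3$. A conic containing $Z$ would have to contain all
three sides, so $H^0(I_6(2t))=0$. It follows that
$H^0(\cO(2t))\to H^0(\cO_Z)$ is an isomorphism of $6$-dimensional spaces.
Hence $R^1\beta_{2*}I_6(2t)=0$, and $\beta_{2*}I_6(2t)$ has rank $6$, degree
$-6$ and no sections. It is therefore $\cO(-1)^6$. Now eq.~\eqref{eq:W2} gives
$R^1\beta_{2*}\W_2(2t)=0$ and
\begin{equation}\label{eq:W2seq}
  0\lra\cO(-1)^6\lra\beta_{2*}\W_2(2t)\lra\cO^6\lra0 .
\end{equation}
This splits because $H^1(\IP^1,\cO(-1))=0$. We obtain eq.~\eqref{eq:W2push},
in agreement with~\cite{BHO}.

The rest of this section is needed only for Theorem~\ref{thm:rev}. The nodal
fibers contain $Z$, so $\beta_{2*}I_6=\cO(-3)$. In the push-down of
eq.~\eqref{eq:W2}, the coboundary connects different $g_2$-weights and hence
vanishes. As in~\cite{BHO}, the weight decomposition is
\begin{equation}\label{eq:W2zero}
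  \beta_{2*}\W_2=\chi_2^2\cO(-1)\oplus\chi_2\cO(-2).
\end{equation}
The two summands give maps $\cO(-kf)\to\W_2$ for $k=1,2$. Their duals
\begin{equation}
  \rho_k:\W_2\lra\cO(kf)
\end{equation}
are equivariant, for actions on the two targets with different $g_2$-weights.
The determinant of $(\rho_1,\rho_2)$ vanishes exactly on the three fibers
through the $q_j$. The map $\rho_2$ does not vanish identically on any of
these irreducible fibers, because $\cO(-2)$ is a sub-bundle in
eq.~\eqref{eq:W2zero}. So $\rho_2$ has finite cokernel.

Relative duality, with $K_{B_2|\IP^1}\simeq\cO(f)$, gives
\begin{equation}\label{eq:R1}
  R^1\beta_{2*}\W_2(-2t)=\cO^6\oplus\cO(-1)^6,\qquad
  R^1\beta_{2*}\cO(kf-2t)=\cO(k-1)^6 .
\end{equation}
Let $Q=H^1(B_2,\W_2(-2t))\simeq\C^6$ be the space of sections of the first
bundle. For $s\in\IP^1$, the map $\rho_k$ induces
\begin{equation}
  \rho_k(s):Q\lra H^1\big(\beta_2^{-1}(s),\cO(kf-2t)\big),
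\end{equation}
a $6\times6$ matrix of forms of degree $k-1$ in $s$. The center of the
Heisenberg group acts on $Q$ by a non-trivial character. So a lift of $g_2$
has three $2$-dimensional eigenspaces on $Q$, permuted cyclically by $g_1$. We
need two properties.
\begin{itemize}
\item[(a)] \emph{The map $\rho_1(s)$ is an isomorphism for all $s$.} On
  $R^1\beta_{2*}$, the map $\rho_1$ is dual to a twist of the split inclusion
  in eq.~\eqref{eq:W2seq}. It is thus a split surjection onto $\cO^6$, and
  restricts to an isomorphism $Q\otimes\cO\to\cO^6$.
\item[(b)] \emph{If $g_1s\ne s$, then $\rho_2(s)$ vanishes on at most one of
  the three eigenspaces.} Suppose it vanishes on two. By $g_1$-equivariance,
  the restriction of $\rho_2$ to one eigenspace vanishes at two distinct
  points of $\IP^1$. Being linear, it vanishes identically. By equivariance
  again, $Q\otimes\cO\to\cO(1)^6$ is zero. But $\rho_2$ has finite cokernel,
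  so it is surjective on $R^1\beta_{2*}$. Then $\cO(-1)^6$ would surject onto
  $\cO(1)^6$, which is impossible.
\end{itemize}

\subsection{The Reversed Extension on a Fiber}

Let $P=H^0(B_1,\W_1(2t))\simeq\C^9$. Eqns.~\eqref{eq:kunneth},
\eqref{eq:W1push} and~\eqref{eq:R1} give
\begin{equation}
  \Ext^1(\V_1,\V_2)=P\otimes Q .
\end{equation}
As before, the character vanishes away from the identity, so the invariant
subspace has dimension $54/9=6$.

We restrict to $C=\pi_1^{-1}(p_1)$, which is the fiber of $B_2$ over
$s=\beta_1(p_1)$. It is smooth, since otherwise $\Xt$ would be singular. The
element $g_2$ acts freely on $C$. Let $\bar C$ be the quotient, a curve of
genus $1$.

First we determine which extensions occur on $C$. By eq.~\eqref{eq:W1}, the
fiber of $\W_1$ at $p_1$ is the cotangent space up to a character, so $g_2$
has two distinct eigenvalues on it. Evaluation at $p_1$ therefore gives a map
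\begin{equation}\label{eq:eval}
  (P\otimes Q)^G\lra\big(\W_1(2t)|_{p_1}\otimes Q\big)^{g_2}\simeq Q'\oplus Q'',
\end{equation}
where $Q'$ and $Q''$ are two distinct eigenspaces in $Q$. By (b), we may label
them so that $\rho_2(s)$ is non-zero on $Q'$.

The map~\eqref{eq:eval} is surjective. Indeed, $\W_1(t)$ is globally generated
by eq.~\eqref{eq:W1res}, and $z_j$ vanishes at the two nodes other than $p_j$.
So $P\to\bigoplus_j\W_1(2t)|_{p_j}$ is onto. Now tensor with $Q$ and take
invariants, noting that $G$ permutes the $p_j$ transitively with stabilizer
$\langle g_2\rangle$.

The two eigenlines at $p_1$ split $\V_1|_C$ equivariantly, and
$(\rho_1,\rho_2)$ splits $\V_2|_C$. Hence $\Vr|_C$ descends to an extension
\begin{equation}\label{eq:bar}
  0\lra N_1^{-1}\oplus N_2^{-1}\lra\bar{\V}\lra M'\oplus M''\lra0
\end{equation}
on $\bar C$, where $M',M'',N_1,N_2$ are line bundles of degree $1$. The
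bundles $N_1$ and $N_2$ differ by a non-trivial character of
$\langle g_2\rangle$, so $N_1\not\simeq N_2$. Write $\rho_k$ for $\rho_k(s)$.
If the extension class evaluates to $(\eta',\eta'')\in Q'\oplus Q''$, then the
class of eq.~\eqref{eq:bar} has components
\begin{equation}
  \rho_k\eta'\in H^0(M'\otimes N_k)^*,\qquad
  \rho_k\eta''\in H^0(M''\otimes N_k)^*,
\end{equation}
by Serre duality. By (a), $\rho_1$ maps $Q'$ and $Q''$ isomorphically onto
these $2$-dimensional targets.

Next we choose $\eta'$, $\eta''$ and $L\in\Pic^0(\bar C)$ such that
$H^0(\bar\V\otimes L)=0$. Let $\psi_k'(L)\in H^0(M'\otimes N_k)$ be the
product of non-zero sections of $M'\otimes L$ and $N_k\otimes L^{-1}$. It is
unique up to scale. Define $\psi_k''(L)$ in the same way using $M''$. Then
$H^0(\bar\V\otimes L)$ is the kernel of the coboundary matrix
\begin{equation}\label{eq:matrix}
  \begin{pmatrix}
    \langle\rho_1\eta',\psi_1'(L)\rangle&\langle\rho_1\eta'',\psi_1''(L)\rangle\\
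    \langle\rho_2\eta',\psi_2'(L)\rangle&\langle\rho_2\eta'',\psi_2''(L)\rangle
  \end{pmatrix}.
\end{equation}
Identify $L$ with the point $x\in\bar C$ for which $M'\otimes L\simeq\cO(x)$.
Then $\psi_k'$ sends $x$ to the member of the pencil $|M'\otimes N_k|$ through
$x$. It is thus a double cover $\bar C\to\IP^1$ that pulls $\cO(1)$ back to
$M'\otimes N_k$.

Let $T:H^0(M'\otimes N_2)\to H^0(M'\otimes N_1)$ be the transpose of
$\rho_2\rho_1^{-1}$. It is non-zero by the choice of $Q'$. Suppose that
$T\psi_2'(L)\in\C\,\psi_1'(L)$ for all $L$. If $T$ has rank $1$, the double
cover $\psi_1'$ is constant. If $T$ has rank $2$, the two double covers differ
by an isomorphism of their targets, and so $N_1\simeq N_2$. Both conclusions
are false. Hence we can fix $L$ with $T\psi_2'(L)\notin\C\,\psi_1'(L)$.

For this $L$ there is an $\eta'$ that makes the upper left entry of
eq.~\eqref{eq:matrix} zero and the lower left entry non-zero. Choose $\eta''$
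to make the upper right entry non-zero. The matrix is then invertible, so
$H^0(\bar\V\otimes L)=0$. By Riemann-Roch, a sub-bundle of $\bar\V$ of
positive degree would have a section after twisting by $L$. So $\bar\V$ is
semistable, and so is its \'etale pull-back $\Vr|_C$. Semistability is an open
condition, both in the extension class and in the family of smooth fibers. We
conclude:

\begin{proposition}\label{prop:rev}
For every class in a non-empty Zariski-open subset of $\Ext^1(\V_1,\V_2)^G$,
the bundle $\Vr$ is semistable on the general fiber of $\pi_1$.
\end{proposition}

\appendix
\section{Line Bundles}\label{sec:app}

The two lemmas below use only Section~2 and the defining
sequences~\eqref{eq:W1} and~\eqref{eq:W2}. For earlier discussions of
effective invariant classes, see~\cite{GLS,BHO}.

\begin{lemma}\label{lem:eff}
Let $D$ be an effective divisor on $\Xt$ of class $(a_1,a_2,b)$. Then
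\[
  a_1,a_2\ge0,\qquad b\ge-\lfloor a_1/3\rfloor-\lfloor a_2/3\rfloor .
\]
In particular $\delta(D)\ge0$. If $\delta(D)=0$, then $D$ is supported on
$\pi_1^{-1}(E_1)\cup\pi_2^{-1}(E_2)$.
\end{lemma}

\begin{proof}
Intersecting with general fibers of $\pi_2$ and $\pi_1$ gives $a_1,a_2\ge0$.
On $B_i$, the class $at-kf$ with $k>0$ is negative on each exceptional curve,
so all its sections vanish on $E_i$. Removing $E_i$ a total of $k$ times gives
\[
  h^0\big(B_i,\cO(at-kf)\big)=h^0\big(\IP^2,\cO(a-3k)\big),\qquad k\ge0 .
\]
For $a\ge0$, the bundle $\beta_{i*}\cO(at)$ is therefore a sum of line bundles
of degree at most $\lfloor a/3\rfloor$. If $3$ divides $a$, exactly one
summand has degree $a/3$. The bound on $b$ now follows from
\[
  H^0\big(\Xt,\cO(D)\big)=
  H^0\big(\IP^1,\beta_{1*}\cO(a_1t)\otimes\beta_{2*}\cO(a_2t)\otimes\cO(b)\big).
\]
If $\delta(D)=0$, the bound forces $3$ to divide both $a_i$, and this space is
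$1$-dimensional. Then $D=\frac{a_1}3\pi_1^*E_1+\frac{a_2}3\pi_2^*E_2$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\mathcal L$ be an equivariant line bundle with a non-zero map
$\mathcal L\to\pi_i^*\W_i$, where $i=1$ or $2$. Then
$-c_1(\mathcal L)\in\Gamma$.
\end{lemma}

\begin{proof}
Pull back eq.~\eqref{eq:W1} or eq.~\eqref{eq:W2} by the flat map $\pi_i$. If
$\mathcal L$ maps into the subsheaf $\cO(-\phi)$, then
$-c_1(\mathcal L)=\phi+[D]$ with $D$ effective, and Lemma~\ref{lem:eff} gives
the claim.

Otherwise $-c_1(\mathcal L)=[D]-\phi$, where $D$ is an effective divisor
containing the fibers of $\pi_i$ over the three nodes. These curves are not
contained in $\pi_1^{-1}(E_1)\cup\pi_2^{-1}(E_2)$, so $\delta(D)>0$ by
Lemma~\ref{lem:eff}. By eq.~\eqref{eq:mod3}, $\delta(D)$ is a multiple of $3$.
Since $\delta(\phi)=3$, we get $\delta([D]-\phi)\ge0$. The coefficients of
$\tau_1$ and $\tau_2$ are non-negative by Lemma~\ref{lem:eff}. Finally
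$[D]\ne\phi$, because a member of $|\phi|$ is a single fiber of $\pi$, whereas
the three curves lie in different fibers.
\end{proof}

\end{document}
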